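# Directed simplices in higher order tournaments: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orient every $d$-subset of a large set, and let $c_d$ be the largest asymptotic proportion of $(d+1)$-sets that can be directed. Leader and Tan proved that $c_3=1/4$, that $c_d\le 1/(d+1)$ for odd $d$, that $c_d\le 1/(d+2)$ for even $d$, and that $c_d\ge 1/(1+\binom{d+1}{2})$. We prove these results from the definitions in about a page, with no inspection of small tournaments and no product construction. Separately, we improve the lower bound for large $d$ and obtain $c_d=d^{-1+o(1)}$.

## 1. Introduction

An *orientation* of a finite set $A$ is a function $g$ from the orderings of $A$ to $\{\pm1\}$ that changes sign when two entries are swapped. There are exactly two orientations, $g$ and $-g$. The orientation $g$ *induces* the orientation $g(x,\cdot)$ on the *face* $A\setminus\{x\}$.

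A *$d$-tournament* $f$ orients every $d$-subset of a vertex set. A *simplex* is a set of $d+1$ vertices. Two of its faces are *compatible* if they induce opposite orientations on their intersection. The simplex is *directed* if its faces are pairwise compatible.

Leader and Tan [6] define an orientation recursively, as a compatible choice of orientations of the faces. The two definitions agree by induction: alternation in the entries after the first says that each face is oriented, and alternation in the first two entries says that the faces are compatible.

Let $p(n,d)$ be the largest possible proportion of directed simplices in a $d$-tournament on $n$ vertices. By averaging, $p(n,d)$ is non-increasing in $n$, so it has a limit $c_d$.

**Theorem 1 (Leader–Tan).** *Let $n>d\ge2$. Put $e=0$ if $d$ is odd and $e=1$ if $d$ is even. Then:*

**(a)** $\displaystyle p(n,d)\le \frac1{d+1+e}+O_d(1/n)$;

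**(b)** $\displaystyle p(n,3)\ge \frac14$ *for $n\ge4$;*

**(c)** $\displaystyle p(n,d)\ge \frac1{1+\binom{d+1}2}$.

*In particular, $c_3=1/4$.*

This contains all four theorems of [6], namely Theorems 2.1, 2.2, 3.2 and 3.3.

### Previous proofs and results

Leader and Tan prove (a) by finding the least number of compatible pairs in a simplex and then double counting. For (b), they orient triples by a "minority rule" applied to a random tournament. They check by cases which four-vertex tournaments give directed simplices (the *diamonds*), and count these among the 64 labelled tournaments. For (c), they construct a $d$-tournament on $\{1,\dots,d+1\}^m$, sum a geometric series, and let $m\to\infty$ to discard exceptional sets and repeated vertices.

Later work sharpened the finite bounds.

* Gunderson and Semeraro [5] used an argument of de Caen to bound the size of $r$-graphs with at most two edges on any $r+1$ vertices. For $r=4$ they attained the bound using Paley tournaments. Directed simplices form such a hypergraph (see [8]), so this gives another proof of (a) for odd $d$.
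* Belkouche, Boussaïri, Lakhlifi and Zaidi [1] counted diamonds using $4\times4$ minors and characteristic polynomials. They also related diamonds through a vertex to cyclic triangles.
* Chandrasekhar and Ehrenborg [3] gave polynomial bounds in general, and the exact answer for $d=3$ when $n$ or $n-1$ is a prime power congruent to $3$ modulo $4$. I rely on their abstract for this description.

I know of no earlier improvement to the order of magnitude in (a) or (c).

### What is new

The main change is in (c). We take an *optimal* $d$-tournament and perturb it once. The bound is exactly the statement that the expected gain does not exceed the expected loss. The perturbation corresponds to one coordinate of the construction in [6]. Maximality replaces the product, the series, both error estimates and the limit, and the argument works directly for every $n$.

In (b), a parity invariant replaces the minority rule, the classification of four-vertex tournaments and their enumeration. The random object has the same distribution as in [6], and is an oriented two-graph in the sense of Cameron [2]. The constant $1/4$ now appears as the probability that three fair coins agree.

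In (a), we count the same pairs as [6], but through a second moment. Their minimisation lemma and the calculation with floors and ceilings are replaced by Markov's inequality.

The whole proof is in Section 2 and uses no cited result. Section 3 is an addition and is not needed for Theorem 1. It improves the lower bound from order $d^{-2}$ to order $1/(d\log d)$.

## 2. Proof of Theorem 1

For a simplex with ordered vertices $(x_0,\dots,x_d)$, give the face omitting $x_i$ the sign
$$\varepsilon_i=(-1)^i f(x_0,\dots,x_{i-1},x_{i+1},\dots,x_d).$$
This sign records whether $f$ agrees on that face with the orientation induced by $g$, where $g(x_0,\dots,x_d)=1$. The orientations induced by $g$ are pairwise compatible, because $g(x,y,\dots)=-g(y,x,\dots)$. Hence *two faces are compatible exactly when their signs are equal*, and a simplex is directed exactly when all its signs are equal.

### (a) Second moment

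Choose distinct vertices $x_0,\dots,x_d$ uniformly at random, and put $D=\varepsilon_0+\dots+\varepsilon_d$.

For $i\ne j$, condition on the tuple $R$ of the other $d-1$ entries. Put $s(x)=f(x,R)$ for each of the $m=n-d+1$ vertices $x$ outside $R$. The definition of compatibility gives $\varepsilon_i\varepsilon_j=-s(x_i)s(x_j)$, so
$$\mathbb E[\varepsilon_i\varepsilon_j\mid R]=\frac{m-\big(\sum_x s(x)\big)^2}{m(m-1)}\le\frac1{n-d}.$$
Therefore $\mathbb E D^2\le d+1+O_d(1/n)$.

We always have $D^2\ge e$, since $D$ is odd when $d$ is even. A directed simplex has $D^2=(d+1)^2$. Markov's inequality applied to $D^2-e$ gives
$$\mathbb P(\text{directed})\le\frac{d+1-e+O_d(1/n)}{(d+1)^2-e}=\frac1{d+1+e}+O_d(1/n).\qquad\square$$

### (b) Parity

Order the vertices and start with $f(a,b,c)=1$ whenever $a<b<c$. Every simplex $x_0<x_1<x_2<x_3$ then has signs $(+,-,+,-)$. For each pair of vertices independently, with probability $1/2$, reverse all triples containing that pair.

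Each pair in a simplex lies in exactly two of its faces, so the number of minus signs stays even. Thus, if three of the signs agree, all four agree.

Each of the three faces containing $x_0$ contains a pair that lies in neither of the other two, namely its pair avoiding $x_0$. Their three signs are therefore independent and uniform, and they agree with probability $1/4$. So the expected proportion of directed simplices is $1/4$. $\square$

### (c) Maximality

Take a $d$-tournament whose proportion of directed simplices is the maximum $p=p(n,d)$. Fix one directed simplex and use its $d+1$ vertices as colours. Colour the $n$ vertices independently and uniformly, and call a set *rainbow* if its colours are distinct. Reorient each rainbow $d$-set by copying the orientation of its set of colours. Leave the other $d$-sets alone.

A given simplex is rainbow with probability $q=(d+1)!/(d+1)^{d+1}$, and in that case it ends up directed. Otherwise it can have a rainbow face only if exactly one pair of its vertices shares a colour. For each of the $\binom{d+1}2$ pairs, this has probability $(d+1)d\cdots2/(d+1)^{d+1}$, which is again $q$.

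So a simplex that was not directed becomes directed with probability at least $q$, and a directed simplex is spoiled with probability at most $\binom{d+1}2q$. By maximality, the expected gain is at most the expected loss:
$$(1-p)\,q\le p\binom{d+1}2q .$$
Cancelling $q$ gives (c). $\square$

This completes the proof of Theorem 1.

**Remark.** If only $c_3=1/4$ is wanted, the classical fact $c_2=1/4$ can replace (a). For each vertex $v$, the function $f(v,\cdot,\cdot)$ is an ordinary tournament on the other vertices. Every directed simplex containing $v$ gives a cyclic triangle in it. Averaging over $v$ yields $c_3\le c_2$.

## 3. An addition: the growth exponent of $c_d$

Leader and Tan asked whether the bound (c) is nearly optimal for $d\ge5$, and how $c_d$ behaves as $d$ grows [6, Questions 1 and 2]. We show that (c) is far from optimal for large $d$, and that (a) is correct up to a logarithmic factor.

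For the weaker requirement of at most two edges on any $d+2$ vertices, the maximum density is known to be $\Theta(1/d)$; see Pikhurko, Yang and Zhu [7]. That statement does not supply orientations.

**Theorem 2.** *For integers $d\ge2$ and $L$ with $2^L>d$,*
$$c_d\ge\frac1{dL}\left(1-\binom{d+1}2 2^{-L}\right).$$
*Consequently $c_d\ge(1-o(1))/(2d\log_2d)$, and $c_d=d^{-1+o(1)}$.*

We use one published result, on codes that correct a single deletion.

**Tenengolts's theorem [9].** *The words of length $d$ over an alphabet of size $L\ge2$ can be split into at most $dL$ classes with the following property. Deleting one letter from each of two distinct words in the same class never gives the same word.*

*Proof of Theorem 2.* Order $V=\{0,1\}^L$ lexicographically. As in the Erdős–Hajnal stepping-up construction (see [4]), let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. For $x<y<z$,
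$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.\tag{1}$$
The first statement holds because $y$ has a $1$ in coordinate $\delta(x,y)$ and a $0$ in coordinate $\delta(y,z)$. The second follows from the first.

To a set $S=\{x_0<\dots<x_d\}$ associate the word $w(S)=w_1\cdots w_d$, where $w_k=\delta(x_{k-1},x_k)$. Define the word of a $d$-set in the same way.

*Claim. If $A=S\setminus\{x_i\}$, then $A$ and $w(S)$ determine $i$.*

By (1), $w(A)$ is obtained from $w(S)$ by deleting one letter $w_k$. This letter is the larger of $w_i$ and $w_{i+1}$, or the only one of them that exists if $i\in\{0,d\}$. Adjacent letters of $w(S)$ differ, so different deletions give different words. Hence $A$ and $w(S)$ determine $k$.

Now $i\in\{k-1,k\}$. The $k$th smallest element of $A$ is $x_{k-1}$ if $i=k$, and is $x_k$ if $i=k-1$. Its digit in coordinate $w_k$ is $0$ in the first case and $1$ in the second. This proves the claim.

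Choose a class in Tenengolts's theorem that contains $w(S)$ for at least a $1/(dL)$ proportion of the simplices $S\subseteq V$. Call these simplices *good*. If $A=S\setminus\{x_i\}$ with $S$ good, then $w(A)$ determines $w(S)$. By the claim, $i$ therefore depends only on $A$. So we may set $f=(-1)^i$ on the increasing ordering of $A$. Orient all other $d$-sets arbitrarily. Every good simplex now has all its signs equal to $1$, and so is directed.

Finally, map $n$ vertices independently and uniformly to $V$. Orient each $d$-set with distinct images by copying the orientation of its image, and orient the others arbitrarily. A simplex has distinct images with probability at least $1-\binom{d+1}22^{-L}$. Given this, its image is a uniformly random simplex of $V$, which is good with probability at least $1/(dL)$. This proves the inequality.

Taking $L=\lceil\log_2(d^2\log_2d)\rceil$ gives the asymptotic lower bound. Together with Theorem 1(a), it gives $c_d=d^{-1+o(1)}$. $\square$
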